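# Soliton-to-Droplet Crossover in a Tight Waveguide: A Proof for All Atom Numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** A binary Bose–Einstein condensate in an optical waveguide forms a bright soliton at small atom number and a quantum droplet at large atom number. Numerical and variational studies indicate that the two are smoothly connected when the guide is tight. We prove this for the three-dimensional extended Gross–Pitaevskii equation, with no ansatz for the transverse profile. Suppose that the mean-field coupling $U<0$, the Lee–Huang–Yang coupling $U'>0$ and the trap frequency satisfy $2|U|^3\le\hbar\omega_\perp U'^2$. Then, at every atom number, there is exactly one positive stationary state up to translation. It is the ground state, it is orbitally stable, and it depends analytically on the atom number. Its line density and chemical potential agree with those of the quasi-one-dimensional cubic-quartic equation up to explicit relative errors that are uniform in the atom number.

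## I. Introduction

Quantum fluctuations can hold an ultracold gas together as a liquid. In a Bose–Bose mixture near collapse, the residual mean-field attraction is balanced by the repulsive Lee–Huang–Yang (LHY) energy [1]. The resulting droplets were predicted by Petrov [2] and observed in $^{39}$K [3].

In a waveguide the same mixture also supports bright solitons. Cheiney *et al.* [4] found two regimes by numerical and variational calculation. At strong attraction, solitons and droplets are separated by a first-order transition with a bistable region. At weak attraction, or equivalently in a tight guide, a single state evolves smoothly from one into the other. Later work treated the collective modes [5] and the dipolar analogue [6].

Debnath and Khan [7] studied the problem analytically. They froze the transverse profile, obtained a quasi-one-dimensional (Q1D) cubic-quartic nonlinear Schrödinger equation (CQNLSE), and proposed closed forms at two special coupling ratios. They found one of these stable in a window of chemical potentials by the Vakhitov–Kolokolov (VK) criterion [8]. One-dimensional double-power equations are covered by a general stability theory [9]. That theory cannot settle the crossover in the waveguide, because the bistability comes from the transverse compression that the reduction discards.

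Rigorous results in three dimensions are more limited. With the LHY term, ground states are known to exist in free space above a critical atom number and in full traps [10], and under partial confinement [11]. For purely focusing nonlinearities in a waveguide, uniqueness and stability are known for small norm or at the ends of the frequency range [12–14], following the construction of Ref. [15]. Those arguments perturb a fixed soliton and do not reach droplets of unbounded length. Results on the mass curve of double-power equations in free space [16] rely on radial symmetry, which the guide destroys. We know of no proof of the smooth crossover.

Here we keep all three dimensions. Under one explicit condition that does not involve the atom number, we establish (i) uniqueness of the positive stationary state at every atom number; (ii) its analytic dependence on the atom number, with the strict VK inequality; (iii) its nonlinear stability; and (iv) uniform error bounds for the Q1D reduction.

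We borrow two one-dimensional devices: the use of the accumulated norm as a coordinate, as in Benguria and Loss [17], and the variation of an energy along displacements of the density [18]. The new steps are pointwise bounds on the transverse profile and an exact formula for the second variation along axial displacements in the guide.

Section II defines the model and states the result. Section III estimates the solutions and proves their stability. Section IV proves existence and uniqueness and follows the solution from soliton to droplet. We conclude in Sec. V.

## II. Theoretical Model

When both components occupy the same spatial mode, the mixture obeys [2,4,7]

$$
i\hbar\,\partial_t\Psi=\Big[-\frac{\hbar^2}{2m}\nabla^2+\frac12m\omega_\perp^2|\mathbf y|^2+U|\Psi|^2+U'|\Psi|^3\Big]\Psi. \tag{1}
$$

Here $x$ runs along the guide, $\mathbf y\in\mathbb R^2$ is transverse, and $U<0<U'$. We measure length in $a_\perp=\sqrt{\hbar/m\omega_\perp}$ and time in $2/\omega_\perp$, and put $\Psi=(|U|/U')e^{-2it}\psi$. Then

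$$
i\psi_t=-\psi_{xx}+A\psi-\epsilon(|\psi|^2-|\psi|^3)\psi,\qquad 
\epsilon=\frac{2|U|^3}{\hbar\omega_\perp U'^2}, \tag{2}
$$

where $A=-\Delta_{\mathbf y}+\sigma-2$ and $\sigma=|\mathbf y|^2$. The eigenvalues of $A$ are $0,2,4,\dots$, with ground state $e^{-\sigma/2}$. On radial functions they are $0,4,8,\dots$.

We write $\langle v,w\rangle=\pi^{-1}\int\bar vw\,d^2y$ and $\|v\|$ for the inner product and norm on a slice $x=\text{const}$. On radial functions this measure is $d\sigma$. The full inner product is $(v,w)=\int\langle v,w\rangle dx$. The atom number is $\pi a_\perp^3(U/U')^2N$, where $N=(\psi,\psi)$ is the norm. The energy is

$$
E=\int\big[\|\psi_x\|^2+e(\psi)\big]dx,\qquad 
e(v)=\langle v,Av\rangle-\frac{\epsilon}{\pi}\int\Big(\frac{|v|^4}2-\frac{2|v|^5}5\Big)d^2y. \tag{3}
$$

It is defined on $\Sigma=\{\psi\in H^1(\mathbb R^3):|\mathbf y|\psi\in L^2\}$. Since $s^2/2-2s^3/5\le25/216$ for $s\ge0$, we have $e(v)\ge-\frac{25}{216}\epsilon\|v\|^2$. Equation (2) is energy-subcritical and locally well posed in $\Sigma$ [19], and this lower bound makes its solutions global.

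By a *positive solution* we mean a pair $\nu\in\mathbb R$, $0<u\in\Sigma$ with

$$
-u_{xx}+Au+\nu u=\epsilon(u^3-u^4). \tag{4}
$$

It gives a stationary state $e^{i\nu t}u$ with chemical potential $\mu=\hbar\omega_\perp(1-\nu/2)$.

The Q1D approximation sets $u=\varphi(x)e^{-\sigma/2}$ and projects on $e^{-\sigma/2}$. This gives the CQNLSE

$$
-\varphi''+\bar\nu\varphi=\frac\epsilon2\varphi^3-\frac{2\epsilon}5\varphi^4. \tag{5}
$$

The line densities of the two models are $n=\|u\|^2$ and $\bar n=\varphi^2$. We compare them at equal values of the accumulated norm $\zeta\in(0,N)$, defined in each model as the integral of the line density from $-\infty$ to $x$.

**Theorem.** *Let $0<\epsilon\le1$.*

*(i) For every $N>0$, Eq. (4) has exactly one positive solution $(\nu_N,u_N)$ of norm $N$, up to translation in $x$. Up to translation and phase, $u_N$ is the only minimizer of $E$ at norm $N$.*

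*(ii) With $u_N$ centered at $x=0$, the map $N\mapsto(\nu_N,u_N)$ is real analytic and $d\nu_N/dN>0$. The range of $\nu_N$ is $(0,\nu_*)$, where $\nu_*=\sup_{v\ne0}[-e(v)/\|v\|^2]$.*

*(iii) Each $u_N$ is orbitally stable. For every $\delta>0$, any solution of Eq. (2) that starts close enough to $u_N$ in $\Sigma$ stays for all time within $\delta$ of the set of translates and phase rotations of $u_N$.*

*(iv) Let $(\bar\nu_N,\bar n)$ belong to the positive solution of Eq. (5) of norm $N$. For all $N>0$ and $0<\zeta<N$,*

$$
\Big|\ln\frac{n(\zeta)}{\bar n(\zeta)}\Big|\le0.7\,\epsilon,\qquad
\Big|\ln\frac{\nu_N}{\bar\nu_N}\Big|\le1.4\,\epsilon. \tag{6}
$$

We assume $0<\epsilon\le1$ from now on.

## III. Solutions

### Quasi-One-Dimensional Solution

The profiles $\rho=c_1/(1+c_2\cosh kx)$ proposed in Ref. [7] satisfy

$$\rho''=k^2\big[\rho-3\rho^2/c_1+2(1-c_2^2)\rho^3/c_1^2\big].$$

This has a quadratic term and no quartic one, so these profiles can only approximate solutions of the CQNLSE. We use the classical quadrature instead. It needs no relation between the couplings.

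A positive localized solution of Eq. (5) with peak value $\bar h$ obeys

$$
\varphi'^2=\varphi^2P(\varphi),\qquad 
P=\epsilon\Big[\frac{\bar h^2-\varphi^2}4-\frac{4(\bar h^3-\varphi^3)}{25}\Big],\qquad \bar\nu=P(0). \tag{7}
$$

It exists exactly when $0<\bar h<25/24$. The other roots $\varphi_-<0<\bar h<\varphi_+$ of $P$ solve $\varphi^2=(\frac{25}{16}-\bar h)(\varphi+\bar h)$. Setting $d\tau=\varphi\,dx$ gives

$$
\varphi=\varphi_-+(\bar h-\varphi_-)\,\mathrm{cd}^2\Big(\frac\tau5\sqrt{\epsilon(\varphi_+-\varphi_-)},\,k\Big),\qquad 
k^2=\frac{\bar h-\varphi_-}{\varphi_+-\varphi_-},\qquad x=\int_0^\tau\frac{d\tau'}{\varphi}.
$$

In the coordinate $\zeta$, Eq. (7) implies

$$
-\frac2\epsilon\,\bar n_{\zeta\zeta}=1-\frac{24}{25}\sqrt{\bar n},\qquad \bar n(0)=\bar n(N)=0. \tag{8}
$$

The right side decreases with $\bar n$, so the maximum principle allows only one solution for each $N$. The norm $2\int_0^{\bar h}\varphi P^{-1/2}d\varphi$ is continuous in $\bar h$, tends to zero as $\bar h\to0$, and diverges as $\bar h\to25/24$. Hence $\bar h$ and $\bar\nu$ are increasing functions of $N\in(0,\infty)$.

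Since $\bar h^3-\varphi^3\le\frac32\bar h(\bar h^2-\varphi^2)$, Eq. (7) also gives

$$
\bar he^{-\sqrt{\bar\nu}|x|}\le\varphi\le\bar h\,\mathrm{sech}\Big(\bar hx\sqrt{\epsilon\big(\tfrac14-\tfrac6{25}\bar h\big)}\Big),\qquad 
\frac1{12}<\frac{\bar\nu}{\epsilon\bar h^2}<\frac14. \tag{9}
$$

### Symmetry and First Integral

For the rest of this section, $(\nu,u)$ is an arbitrary positive solution of Eq. (4). Because $-\Delta u\le Cu$, elliptic regularity shows that $u$ is bounded, smooth and vanishes at infinity.

The positive function $a(x)=\langle u,e^{-\sigma/2}\rangle$ satisfies

$$
a''=\nu a-\epsilon\langle u^3-u^4,e^{-\sigma/2}\rangle. \tag{10}
$$

If $\nu\le0$, then $a$ would be concave for large $x$ and could not tend to zero. Thus $\nu>0$, and by standard estimates $u$ and its derivatives decay exponentially.

The linearized operators are

$$
L_+=-\partial_x^2+A+\nu+\epsilon(4u^3-3u^2),\qquad L_-=-\partial_x^2+A+\nu+\epsilon(u^3-u^2).
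$$

Their essential spectrum is $[\nu,\infty)$, and

$$
L_-u=0,\qquad L_+u_x=0,\qquad L_+u=\epsilon f,\qquad f=3u^4-2u^3.
$$

Since $4u^3-3u^2\ge-1/4$, we have

$$
L_+\ge 7/4\quad\text{on functions with zero angular mean}. \tag{11}
$$

The angular derivative of $u$ lies in the kernel of $L_+$, so it vanishes. Hence $u$ is radial in $\mathbf y$.

Symmetry in $x$ follows by moving planes [20]. On $x>\lambda$, put $u^\lambda=u(2\lambda-x,\mathbf y)$ and $w_\lambda=(u-u^\lambda)_+$. Testing the difference of the two equations with $w_\lambda$ gives $\|w_\lambda\|_{H^1}^2\le C\int u^2w_\lambda^2$. By the Sobolev inequality, either $w_\lambda=0$ or $\int_{\{w_\lambda>0\}}u^4\ge c>0$. So $w_\lambda=0$ on a maximal interval $[\lambda_0,\infty)$, and $\lambda_0$ is finite because $u$ decays.

If $u\not\equiv u^{\lambda_0}$, the strong maximum principle gives $u<u^{\lambda_0}$ on $x>\lambda_0$. The last integral then tends to zero as $\lambda\uparrow\lambda_0$, contradicting maximality. After a translation, $u$ is therefore even in $x$ and nonincreasing for $x>0$.

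Define the slice quantities

$$
I_k=\int_0^\infty u^kd\sigma,\qquad K=\|u_x\|^2,\qquad D=\tfrac12I_4-\tfrac35I_5.
$$

Pairing Eq. (4) on a slice with $u_x$, and then with $u$, gives

$$
K=e(u)+\nu n,\qquad n''=4K-2\epsilon D. \tag{12}
$$

At $x=0$ we have $K=0$ and $n''\le0$. Consequently

$$
D(0)\ge0,\qquad \nu\le\nu_*\le\tfrac{25}{216}\epsilon. \tag{13}
$$

### Transverse Profile

Define $\beta(x,\sigma)$ by $u_\sigma=-\beta u/2$, so that the frozen Gaussian has $\beta=1$. We claim that

$$
1-\frac{0.18\,\epsilon}{1+\sigma}\le\beta\le1+0.035\,\epsilon,\qquad M:=\max u\le1.063. \tag{14}
$$

Take a bounded comparison function $B(\sigma)>0$ with $B'\ge0$. Put $\chi=-u_{y_1}-By_1u=(\beta-B)y_1u$. Differentiating Eq. (4) gives $L_+u_{y_1}=-2y_1u$, while

$$
L_+(By_1u)=\epsilon By_1f-(8B'+4\sigma B'')y_1u-2(B+2\sigma B')u_{y_1}.
$$

Therefore $(L_++2B+4\sigma B')\chi=R\,y_1u$, where

$$
R=2-2B^2-4\sigma BB'+8B'+4\sigma B''-\epsilon B(3u^3-2u^2). \tag{15}
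$$

By Eq. (11), the operator acting on $\chi$ is positive definite on the half-space $y_1>0$ with Dirichlet conditions. Testing with the negative or positive part of $\chi$ shows that $R\ge0$ everywhere implies $\beta\ge B$, and $R\le0$ everywhere implies $\beta\le B$.

*Upper bound on $\beta$.* For $B=1+0.035\epsilon$ we have $2B^2-2\ge0.14\epsilon$. Also $B(2u^2-3u^3)\le1.035\cdot\frac{32}{243}<0.14$. Hence $R\le0$.

*First bound on $M$.* Suppose that $0<\beta_1\le\beta\le1.035$, and let $h(x)=u(x,0)$. Using the value $s$ of $u$ as the integration variable gives

$$
\int_0^\infty F(u)\,d\sigma=2\int_0^{h}\frac{F(s)}{\beta s}\,ds. \tag{16}
$$

In particular, $D=\int_0^hs^3(1-\frac65s)\beta^{-1}ds$. Put

$$J=\tfrac1{20}(\tfrac56)^4=0.02411\ldots,\qquad T(h)=h^4(0.24h-0.25).$$

For $h>5/6$, the positive and negative parts of $s^3(1-\frac65s)$ have integrals $J$ and $J+T(h)$. So if $M>5/6$, the inequality $D(0)\ge0$ requires

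$$
T(M)\le J\,(1.035/\beta_1-1). \tag{17}
$$

Assume that $M\ge1.11$. Choose the constant $B\in(0,1)$ with $1/B-B=\frac32M^3-M^2$. Then $R\ge0$, so Eq. (17) holds with $1/\beta_1\le1+\frac32M^3-M^2$. Dividing by $M^3$ gives

$$
M(0.24M-0.25)\le J\big[0.035M^{-3}+1.035(1.5-M^{-1})\big].
$$

At $M=1.11$ the left side exceeds $0.018$ and the right side is below $0.016$. Beyond that point the left side has slope above $0.28$ and the right side has slope below $0.03$. This is a contradiction, so $M<1.11$.

The constant $B=2/3$ now gives $R\ge\frac{10}9-\frac23(1.639)>0$. Hence $\beta\ge2/3$ and $u\le v:=1.11e^{-\sigma/3}$.

*Lower bound on $\beta$.* Take $B=1-d/(1+\sigma)$ with $d=0.18\epsilon$. Equation (15) becomes

$$
R=B\Big[\frac{4d(3+\sigma)}{(1+\sigma)^3}-\epsilon(3u^3-2u^2)\Big]+\frac{2d^2}{(1+\sigma)^2}+\frac{8d^2}{(1+\sigma)^4}.
$$

The function $3u^3-2u^2$ is nonpositive up to $u=2/3$ and increasing afterwards. It therefore suffices to show that

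$$
g(\sigma)=v^2(3v-2)\frac{(1+\sigma)^3}{4(3+\sigma)}\le0.18
$$

on the interval where $v>2/3$, which lies in $[0,1.53]$.

On this interval $\ln g$ is concave. Indeed, $\ln v$ is linear, and both $\ln(3v-2)$ and $3\ln(1+\sigma)-\ln(3+\sigma)$ are concave. At $\sigma=0.45$ one has $g<0.175$ and $0<(\ln g)'<0.01$. The tangent there gives $g<0.175e^{0.011}<0.18$, as required.

*Final bound on $M$.* With $\beta_1=0.82$, Eq. (17) gives $T(M)<0.0064$. Since $T(1.063)>0.0065$ and $T$ increases beyond $5/6$, Eq. (14) is proved.

### Estimates on a Slice

Write $\beta_-=1-0.18\epsilon$, $\beta_+=1+0.035\epsilon$ and $S=\int_\sigma^\infty u^2d\sigma'$. Then

$$
\beta_-S\le u^2\le\beta_+S,\qquad \beta_-n\le h^2\le\beta_+n,\qquad I_k=\int_0^nu^{k-2}dS. \tag{18}
$$

The following five bounds hold on every slice.

**(a)** $\langle u,Au\rangle\le0.01\epsilon^2n$. The left side equals $\int\sigma(1-\beta)^2u^2d\sigma$. Equation (14) gives $\sigma(1-\beta)^2\le\epsilon^2(0.0081+0.035^2\sigma)$, and $\int\sigma u^2d\sigma=\int S\,d\sigma\le n/0.82$.

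**(b)** $K\le0.126\epsilon n$. This follows from (a) and Eqs. (12) and (13), since $u^4/2\ge2u^5/5$.

**(c)** $D\ge-0.021n$. If $h\le5/6$, then $D\ge0$. Otherwise $n\ge0.67$, and $D\ge J/1.035-(J+0.0064)/0.82\ge-0.014$.

**(d)** $\|f\|\le0.585n$. Equations (16) and (18) give

$$
\frac{\|f\|^2}{n^2}\le\frac{2(1.035)^2}{0.82}\,h^2\Big(\frac98h^2-\frac{12}7h+\frac23\Big).
$$

The quartic in $h$ has one interior maximum, which is below $0.03$. At $h=1.063$ it is below $0.1307$. The right side is therefore less than $0.342<0.585^2$.

**(e)** $I_4-\frac35I_5\ge0.2n^2$. The function $u^2-\frac35u^3$ increases for $u\le10/9$. Inserting $u^2\ge0.82S$ in Eq. (18) gives the lower bound $0.82n^2(0.5-0.24\sqrt{0.82n})$, and $\sqrt{0.82n}\le1.063$.

We also need a transverse gap. For radial $z$ with $\langle z,u\rangle=0$, the Rayleigh quotients of $A$ at $u$ and at $z$ sum to at least $0+4$. By (a),

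$$
\langle z,[A+\nu+\epsilon(4u^3-3u^2)]z\rangle\ge\Gamma\|z\|^2,\qquad\Gamma=3.74. \tag{19}
$$

Next we bound the rate at which the transverse shape changes along the guide. Put

$$
p=\frac{n'}{2n},\qquad q=u_x-pu,\qquad b=\|q\|.
$$

Then $\langle q,u\rangle=0$ and $K=p^2n+b^2$. Equation (12), with (b) and (c), gives

$$
p^2\le0.126\epsilon,\qquad p'=\frac{2b^2-\epsilon D}{n}\le0.273\epsilon-2p^2. \tag{20}
$$

We have $L_+q=-\epsilon pf+p''u+2p'u_x$. Pair this with $q$ on a slice, and use Eq. (19) and $-\langle q,q_{xx}\rangle\ge-bb''$. Wherever $b>0$, this yields

$$
-b''+(\Gamma-2p')b\le0.585\,\epsilon|p|\,n.
$$

The line density serves as a barrier. Since $n''=(4p^2+2p')n$,

$$
-n''+(\Gamma-2p')n\ge(3.74-1.092\epsilon+4p^2)\,n.
$$

The ratio $|p|/(3.74-1.092\epsilon+4p^2)$ increases with $|p|$ in the allowed range, so it is at most $0.355\sqrt\epsilon/3.152$. Also $0.585\cdot0.355/3.152<0.066$.

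Thus $b-0.066\epsilon^{3/2}n$ is a subsolution wherever it is positive. It vanishes at infinity and $\Gamma-2p'>0$, so it has no positive maximum. We conclude that

$$
b\le0.066\,\epsilon^{3/2}n. \tag{21}
$$

### Accuracy of the Reduction

In the coordinate $\zeta$ we have $n_\zeta=2p$ and $n_{\zeta\zeta}=(4b^2-2\epsilon D)/n^2$. With $\alpha=1-0.215\epsilon$, Eqs. (18) and (21) give

$$
\alpha-\frac{24}{25}\beta_+^{3/2}\sqrt n\;\le\;-\frac2\epsilon\,n_{\zeta\zeta}\;\le\;\beta_+-\frac{24}{25}\beta_-^{3/2}\sqrt n. \tag{22}
$$

Let $\bar n$ solve Eq. (8) with the same $N$, and put $\theta=\frac{24}{25}\sqrt{\bar n}<1$. For $\lambda_+=\beta_+^2/\beta_-^3$,

$$
-\frac2\epsilon(\lambda_+\bar n)_{\zeta\zeta}=\lambda_+(1-\theta)\ge\beta_+(1-\theta)=\beta_+-\frac{24}{25}\beta_-^{3/2}\sqrt{\lambda_+\bar n}.
$$

Hence $n-\lambda_+\bar n$, which vanishes at both ends, has no positive maximum. In the same way $n\ge\lambda_-\bar n$ with $\lambda_-=\alpha^2/\beta_+^3$. Since $\ln\lambda_+\le0.67\epsilon$ and $\ln\lambda_-\ge-0.6\epsilon$, the first bound in Eq. (6) holds.

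By Eq. (22), $n_\zeta$ has a limit at $\zeta=0$. Equation (10) gives $\ln a\sim-\sqrt\nu|x|$ at infinity, and Eqs. (14) and (18) make $a$ comparable to $\sqrt n$. The limit is therefore $2\sqrt\nu$. Likewise $\bar n_\zeta(0)=2\sqrt{\bar\nu}$. Letting $\zeta\to0$ proves the second bound. Thus Eq. (6) holds for every positive solution.

The distance from the center is $|\int_{N/2}^\zeta d\zeta'/n|$, so it obeys the same relative bound as $n$. Combining this with Eqs. (9) and (14), all centered positive solutions with $N\le N_0$ satisfy

$$
u\le C\sqrt\nu\,e^{-c\sqrt\nu|x|-\sigma/3},\qquad c\sqrt\nu\le N\le C\sqrt\nu, \tag{23}
$$

where $c,C>0$ depend only on $N_0$ and $\epsilon$. Equation (6) also shows that $\nu\to0$ forces $N\to0$.

### Stability Analysis

Let $Q(w)=(w,L_+w)$ for real $w\in\Sigma$. The central step is to prove that

$$
(w,u)=0\ \Longrightarrow\ Q(w)\ge0,\quad\text{with equality only for multiples of }u_x. \tag{24}
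$$

By Eq. (11) it suffices to treat radial $w$. First let $w$ be smooth and compactly supported, with $(w,u)=0$. Define

$$
\xi=\frac2n\int_{-\infty}^x\langle u,w\rangle dx',\qquad\eta=\xi',\qquad w_0=\xi u_x+\tfrac12\eta u,\qquad z=w-w_0.
$$

Then $\xi$ has compact support, and $\langle z,u\rangle=0$ on every slice. The part $w_0$ displaces atoms along the guide, and $z$ changes the transverse shape. Direct differentiation gives

$$
L_+w_0=-2(\eta u_x)_x-\tfrac12\eta''u+\tfrac\epsilon2\eta f. \tag{25}
$$

Using $\langle u_x,f\rangle=-D'$ and Eq. (12), we find

$$\langle u_x,L_+w_0\rangle=\big[-2\eta K+\tfrac14(\eta n''-\eta'n')\big]'.$$

Integration by parts, together with $\langle u,u_{xx}\rangle=n''/2-K$, then gives

$$
(\xi u_x,L_+w_0)=\int\big(2K-\tfrac38n''\big)\eta^2dx,
$$

$$
(\tfrac12\eta u,L_+w_0)=\int\Big\{\tfrac14n\eta'^2+\big[K-\tfrac38n''+\tfrac\epsilon4(3I_5-2I_4)\big]\eta^2\Big\}dx.
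$$

Since $3K-\frac34n''=\frac32\epsilon D$, their sum is the exact identity

$$
Q(w_0)=\frac14\int\Big[n\eta'^2+\epsilon\big(I_4-\tfrac35I_5\big)\eta^2\Big]dx. \tag{26}
$$

By (e), the integrand is nonnegative on each slice separately. This is why the length of the droplet never enters the estimates.

For the cross term, differentiating $\langle z,u\rangle=0$ gives $\langle z_x,u_x\rangle=\langle z_x,q\rangle-p\langle z,q\rangle$. Equation (25) then yields

$$
2(z,L_+w_0)=\int\eta\,\big[4\langle z_x,q\rangle+\langle z,\epsilon f-4pq\rangle\big]dx.
$$

By Eq. (19), $Q(z)\ge\int(\|z_x\|^2+3.74\|z\|^2)dx$. We absorb the cross term into this using (d) and Eqs. (20) and (21):

$$
4|\eta|\,b\,\|z_x\|\le\|z_x\|^2+0.0175\,\epsilon^3n^2\eta^2,
$$

$$
|\eta|\,\|\epsilon f-4pq\|\,\|z\|\le0.679\,\epsilon n|\eta|\,\|z\|\le3.7\|z\|^2+0.0312\,\epsilon^2n^2\eta^2.
$$

The coefficient of $\eta^2$ in Eq. (26) is at least $0.05\epsilon n^2$, and $0.0175+0.0312<0.049$. Therefore

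$$
Q(w)\ge\int\Big[\tfrac14n\eta'^2+0.001\,\epsilon n^2\eta^2+0.04\|z\|^2\Big]dx. \tag{27}
$$

By density, $Q(w)\ge0$ for all $w\perp u$. If $Q(w)=0$, approximate $w$ in $\Sigma$ by test functions $w_j\perp u$. Equation (27) gives $z_j\to0$ and $\eta_j\to0$ locally in $L^2$, while $\xi_j$ converges locally uniformly by its definition. The limit of $\xi_j$ is thus constant, and $w$ is a multiple of $u_x$. This proves Eq. (24), which has three consequences.

*Nondegeneracy.* The zero mode $u_x$ changes sign, so $L_+$ has a negative eigenvalue, with an eigenfunction $w_-$. Let $0\ne w_1\in\ker L_+$. Some nontrivial combination $c_1w_-+c_2w_1$ is orthogonal to $u$, and on it $Q=c_1^2Q(w_-)\le0$. Equation (24) forces $c_1=0$ and $w_1\propto u_x$. Hence $L_+$ is invertible on functions even in $x$.

*The VK inequality.* Let $\dot u=-L_+^{-1}u$, so that $Q(\dot u)=-(u,\dot u)$. This number is nonzero by Eq. (24), because $\dot u$ is even and nonzero. Every $w$ can therefore be written as $c\dot u+w_\perp$ with $w_\perp\perp u$, and then $Q(w)=c^2Q(\dot u)+Q(w_\perp)$. Since $Q$ takes negative values,

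$$
(u,\dot u)>0. \tag{28}
$$

*Orbital stability.* We use the Lyapunov criterion of Weinstein and of Grillakis, Shatah and Strauss [21]. It gives orbital stability if the second variation of $E+\nu N$ is coercive on perturbations orthogonal, in the real inner product, to $u$, $iu$ and $u_x$.

For a perturbation $w_1+iw_2$, this variation is $Q(w_1)+(w_2,L_-w_2)$. Since $u>0$, we have $L_-\ge0$ with kernel spanned by $u$. With Eq. (24), the variation is strictly positive on the required subspace. It is a compact perturbation of a form that is coercive on $\Sigma$, so it is coercive there. Every positive solution is thus orbitally stable.

## IV. Quantum Droplet

It remains to show that the positive solutions form a single curve, made up of the ground states.

*Existence.* Let $\mathcal E(N)$ be the infimum of $E$ at norm $N$. It is finite, and a long Gaussian trial state shows that it is negative. The stretching $\psi(x/\lambda,\mathbf y)$ gives $\mathcal E(\lambda N)\le\lambda\mathcal E(N)$ for $\lambda>1$. Hence $\mathcal E$ is strictly decreasing.

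A minimizing sequence is bounded in $\Sigma$. By Steiner symmetrization we may take it nonnegative and symmetric decreasing in $x$, so that $n(x)\le N/(2|x|)$. The planar inequality $I_4\le Cn\|\nabla_{\mathbf y}\psi\|^2$ controls its $L^4$ tails in $x$, and the trap controls those in $\mathbf y$. A subsequence therefore converges in $L^4$.

The other terms of $E$ are weakly lower semicontinuous, so the limit has energy at most $\mathcal E(N)$. Strict monotonicity of $\mathcal E$ forces its norm to be $N$. Thus minimizers exist. The modulus of any minimizer is again a minimizer, and by the strong maximum principle it is a positive solution. The phase of a minimizer is constant, since a varying phase costs kinetic energy.

*The soliton limit.* We show by the usual limiting argument (compare Refs. [13,14]) that the centered positive solution is unique for small $\nu$. Put $X=\sqrt\nu\,x$ and $V=\sqrt{\epsilon/\nu}\,u$, so that

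$$
-V_{XX}+\nu^{-1}AV+V=V^3-\sqrt{\nu/\epsilon}\,V^4.
$$

By Eq. (23), $V\le Ce^{-c|X|-\sigma/3}$, and the norm of $V$ is bounded below. Pairing the equation with $V$ shows that $V$ is bounded in $\Sigma$ and $(V,AV)=O(\nu)$. Any limit as $\nu\to0$ is therefore $V_0(X)e^{-\sigma/2}$, where $V_0\ge0$ is even, nonzero and solves $-V_0''+V_0=V_0^3/2$. Hence $V\to2\,\mathrm{sech}X\,e^{-\sigma/2}$.

Suppose that two distinct centered solutions exist along a sequence $\nu\to0$. Their rescaled difference $w$, normalized in $L^2$, satisfies

$$
-w_{XX}+\nu^{-1}Aw+w=Ww.
$$

Here $W$ is uniformly bounded, decays uniformly, and tends to $12\,\mathrm{sech}^2X\,e^{-\sigma}$. Pairing with $w$ bounds $w$ in $\Sigma$ and gives $(w,Aw)=O(\nu)$ and $(w,Ww)\ge1$. So $w$ has a nonzero weak limit $w_\infty(X)e^{-\sigma/2}$, where $w_\infty$ is even and

$$-w_\infty''+w_\infty=6\,\mathrm{sech}^2X\,w_\infty.$$

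Every decaying solution of this equation is a multiple of the odd function $(\mathrm{sech}X)'$. This is a contradiction.

*The crossover.* Work in the algebra of real functions with $u\in H^2$ and $\sigma u\in L^2$ that are even in $x$ and radial in $\mathbf y$. Equation (4) is polynomial in $(\nu,u)$, and $L_+$ is invertible. By the analytic implicit function theorem, each positive solution lies on a locally unique analytic branch $\nu\mapsto u$.

The branch stays positive. Indeed, zero remains the simple, isolated lowest eigenvalue of $L_-$, with eigenfunction $u$. Along the branch $\partial_\nu u=\dot u$, so Eq. (28) gives $dN/d\nu>0$.

Suppose that $\nu$ approaches a positive limit while $N$ stays bounded. By Eqs. (4) and (23), a subsequence converges to a positive solution, and the branch continues through it. Each branch therefore extends down to $\nu=0$, where $N\to0$. It also extends upward until $N\to\infty$, since $\nu$ is bounded by Eq. (13).

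Any two branches agree for small $\nu$, and hence everywhere by local uniqueness. There is thus one branch, and it takes each value $N>0$ exactly once. The minimizers found above must lie on it.

*The liquid limit.* Along the branch $dE/dN=-\nu_N$, so $\mathcal E(N)/N\to-\lim_{N\to\infty}\nu_N$. A long cylinder with a fixed cross section $v$, cut off at its ends, gives

$$\limsup_{N\to\infty}\mathcal E(N)/N\le e(v)/\|v\|^2.$$

Hence $\lim\nu_N\ge\nu_*$, and Eq. (13) gives equality. Together with Sec. III, this completes the proof of the Theorem. ∎

The large-$N$ states behave as a liquid. Equation (12) gives $2\int K\,dx=E+\nu N=o(N)$, so the axial kinetic energy per atom vanishes. The line density stays bounded, and the droplet grows by lengthening. By Eq. (6), every limiting value of the central line density lies within a factor $e^{0.7\epsilon}$ of $(25/24)^2$.

## V. Conclusion

We have proved that the soliton and the quantum droplet of Eq. (1) belong to one analytic family of stable ground states whenever $2|U|^3\le\hbar\omega_\perp U'^2$. No other positive stationary state exists. In this regime there is neither bistability nor a first-order transition at any atom number. The Q1D equation describes the whole family with relative error of order $\epsilon$, however long the droplet is.

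In terms of the free-space saturation density $n_s=\frac{25}{36}(U/U')^2$, the condition reads $|U|n_s\le\frac{25}{72}\hbar\omega_\perp$. It is sufficient, and we do not claim that it is sharp. The calculations of Ref. [4] show bistability at stronger attraction, and a rigorous location of the critical point remains open. The result concerns the single-mode model with the three-dimensional LHY term, so it does not address spin excitations or atom losses.
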